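\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fs{\mathfrak{s}}
\newcommand\su{\mathfrak{su}}

\title[Hyperpolarity in higher rank]{An elementary proof of hyperpolarity
for polar actions in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

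\begin{abstract}
We give a short proof of the theorem of Kollross and Lytchak that a polar
action with an orbit of positive dimension on an irreducible compact symmetric
space of rank at least two has flat sections. The proof is a dimension count in
a representation of $\su(2)$, carried out at one point of a principal orbit. It
treats all spaces and all cohomogeneities at once, and it uses no
classification, no buildings and no dual foliations.
\end{abstract}

\maketitle


\section{Introduction and main results}
\label{SecIntro}


Consider a Lie group acting properly and isometrically on a complete connected
Riemannian manifold. A \emph{section} is a complete connected immersed
submanifold that intersects all orbits and is perpendicular to them wherever it
meets them. The action is \emph{polar} if it has a section, and
\emph{hyperpolar} if it has a flat one.

For instance, the conjugation action of a compact connected Lie group with a
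biinvariant metric is hyperpolar, with the maximal tori as sections. The
standard action of the torus $T^n$ on $\C{\rm P}^n$ is polar with section
$\R{\rm P}^n$, so it is not hyperpolar for $n \ge 2$. Compact symmetric spaces
of rank one carry many actions of this second kind~\cite{pth1}.
Biliotti~\cite{biliotti} conjectured that irreducible compact symmetric spaces
of \emph{higher rank}, that is, of rank at least two, carry none, apart from
actions with discrete orbits. Kollross and Lytchak \cite[Theorem~1.1]{kl}
established this conjecture, and our purpose is to give an elementary proof of
their result.

\begin{theorem}\label{ThMain}
Let $M$ be an irreducible compact Riemannian symmetric space of rank at least
two, and let a Lie group $H$ act polarly on~$M$. If some orbit has positive
dimension, then the sections are flat.
\end{theorem}

The first cases to be settled were actions with a fixed point~\cite{brueck} and
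actions on Hermitian symmetric spaces~\cite{pth2,bg,biliotti}. Kollross then
treated the spaces with simple isometry group~\cite{polar} and the exceptional
Lie groups~\cite{exc} by classifying the actions. Lytchak~\cite{lytchak} proved
the corresponding statement for polar foliations of codimension at least three.
His proof uses Wilking's theory of dual foliations and the theorems of Tits and
of Burns and Spatzier on spherical buildings. The proof in~\cite{kl} combines
\cite{polar,exc,lytchak} with a study of cohomogeneity two actions on the
classical groups, which rests on Oni\v{s}\v{c}ik's list of transitive actions.

Recently Wiesendorf~\cite{wiesendorf} found a geometric argument for polar
foliations of codimension two. After Lytchak's reduction to spherical sections,
he constructs a distribution from the kernels of the horizontal Jacobi
operators, extends it over the singular leaves, and shows by means of the dual
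foliation that it vanishes. Together with~\cite{lytchak}, this gives a second
proof of Theorem~\ref{ThMain}, in which lists of subgroups no longer appear,
but buildings are still used in cohomogeneity three and higher. One of our
steps extends a step of his argument, see Remark~\ref{RemWiesendorf}.

The proof below depends on none of these results, and it never considers a
singular orbit or the orbit space. From the theory of polar actions we take
only two basic facts~\cite{pt}: sections are totally geodesic, and at a point
of a principal orbit the tangent space of a section is the full normal space of
the orbit. The other tools are the root space decomposition of a symmetric
space and the finite-dimensional representations of $\mathfrak{sl}(2,\C)$.
Sections~\ref{SecRoots} and~\ref{SecCriterion} recall standard material, and
the argument itself occupies Sections~\ref{SecRep}--\ref{SecProof}. In
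Section~\ref{SecConclusion} we discuss non-compact spaces and show that the
method also covers polar foliations.


\section{Lie triple systems and their roots}
\label{SecRoots}


The material in this section is classical, see~\cite{helgason}. Let $M$ be an
irreducible symmetric space of compact type, not necessarily simply connected,
and let $\fg$ be the Lie algebra of its isometry group. A point $o \in M$
determines a Cartan decomposition $\fg = \fk \oplus \fp$, where $\fk$ acts
irreducibly on $\fp = T_oM$. We write $\langle\cdot,\cdot\rangle$ for the
negative of the Killing form. After scaling the metric of~$M$, the two scalar
products agree on~$\fp$. The orthogonal projection $\pi \colon \fg \to \fp$ is
the evaluation of Killing fields at~$o$.

Let $\nu \subseteq \fp$ be a \emph{Lie triple system}, i.e.\ a subspace with
$[[\nu,\nu],\nu] \subseteq \nu$. These subspaces are the tangent spaces of the
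connected totally geodesic submanifolds through~$o$, and such a submanifold is
flat precisely when $\nu$ is abelian. Choose a maximal abelian subspace
$\fb \subseteq \nu$. For $0 \neq \alpha \in \fb$ put
\begin{equation}\label{EqRootSpace}
\nu_\alpha := \{ u \in \nu \mid
[b,[b',u]] = -\langle\alpha,b\rangle \langle\alpha,b'\rangle\, u
\ \text{ for all } b,b' \in \fb \}.
\end{equation}
We call $\alpha$ a \emph{root} of $\nu$ if $\nu_\alpha \neq 0$. The space $\nu$
is the orthogonal sum of $\fb$ and the root spaces
$\nu_\alpha = \nu_{-\alpha}$.

\begin{lemma}\label{LmRoot}
Let $0 \neq u \in \nu_\alpha$. Then $u$ commutes with $\fb \cap \alpha^\perp$,
and $\alpha$, $u$, $[\alpha,u]$ span a subalgebra isomorphic to $\su(2)$.
\end{lemma}

\begin{proof}
For $b \in \fb$ we have $|[b,u]|^2 = \langle\alpha,b\rangle^2 |u|^2$, which
gives the first claim. With $y := [\alpha,u]/|\alpha|^2 \neq 0$ it follows that
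$[b,u] = \langle\alpha,b\rangle y$ and $[b,y] = -\langle\alpha,b\rangle u$.
Hence $[u,y] \in \nu$ commutes with $\fb$ and so belongs to~$\fb$. From
$\langle [u,y],b \rangle = \langle y,[b,u] \rangle$ we get
$[u,y] = |y|^2\alpha$. Together with $[\alpha,u] = |\alpha|^2 y$ and
$[y,\alpha] = |\alpha|^2 u$, this proves the second claim.
\end{proof}

For $\nu = \fp$ we denote the maximal abelian subspace by~$\fa$, the root
spaces by $\fp_\alpha$ and the set of roots by~$R$. The rank of $M$ is
$\dim\fa$. The set $R$ spans $\fa$ and is \emph{irreducible}: it is not the
union of two non-empty mutually orthogonal subsets $R_1, R_2$. (Otherwise the
spaces $\sum_{\alpha \in R_i} (\R\alpha + \fp_\alpha)$, $i = 1,2$, would be
commuting orthogonal complements in~$\fp$, hence $\fk$-invariant.)


\section{A necessary condition for polarity}
\label{SecCriterion}


From now on let $H$ act polarly on~$M$, and let $\fh \subseteq \fg$ be the
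subalgebra of Killing fields induced by the action. Fix a section $\Sigma$ and
choose $o \in \Sigma$ on a principal orbit. Then we have an orthogonal
decomposition
\[
\fp = \nu \oplus \tau, \qquad \nu := T_o\Sigma, \qquad
\tau := T_o(H \cdot o) = \pi(\fh).
\]
As $\nu$ is a Lie triple system, $\fs := [\nu,\nu] \oplus \nu$ is a subalgebra
of~$\fg$. Its orthogonal complement $\fm := \fs^\perp$ satisfies
\begin{equation}\label{EqM}
[\fs,\fm] \subseteq \fm, \qquad \fm = (\fm \cap \fk) \oplus \tau.
\end{equation}
The next lemma is the easy direction of the usual criterion for polarity,
see~\cite{gorodski} and \cite[Proposition~4.1]{polar}.

\begin{lemma}\label{LmCriterion}
We have $\fh \subseteq \fm$ and $[\fs,\fh] \perp \fh$.
\end{lemma}

\begin{proof}
Let $v,w \in \nu$ and $g_t := \exp(tv)$. The geodesic $t \mapsto g_t \cdot o$
runs in~$\Sigma$. The vector field $dg_t(w)$ is parallel along it, hence
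tangent to~$\Sigma$, hence perpendicular to each Killing field $X \in \fh$.
This says that $\langle X, \Ad(g_t)w \rangle = 0$ for all~$t$. Taking the value
and the derivative at $t=0$, we find $X \perp w$ and $X \perp [v,w]$. Thus
$\fh \perp \fs$. Since $\fh$ is a subalgebra, we obtain
$\langle [Z,X],Y \rangle = \langle Z,[X,Y] \rangle = 0$ for $Z \in \fs$ and
$X,Y \in \fh$.
\end{proof}

Here is the plan of the proof. If $\Sigma$ is not flat, then $\fs$ contains
copies of $\su(2)$, which act on~$\fm$. The condition $[\fs,\fh] \perp \fh$
bounds the size of $\fh$ from above (Section~\ref{SecRep}), while
$\pi(\fh) = \tau$ bounds it from below. The two bounds meet, and the case of
equality severely restricts the representation on~$\fm$
(Section~\ref{SecSpheres}). In terms of roots, the restriction says that a root
occurring in $\nu$ and a root occurring in $\tau$ are always proportional or
orthogonal. If $\tau \neq 0$, this forces the irreducible root system $R$ to
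have rank one (Section~\ref{SecProof}).


\section{Representations of \texorpdfstring{$\su(2)$}{su(2)}}
\label{SecRep}


We begin with the upper bound, which is a statement of linear algebra.

\begin{lemma}\label{LmBound}
Let $\fl \cong \su(2)$ act by skew-symmetric maps on a finite-dimensional
Euclidean space~$V$. Let $U \subseteq V$ be a subspace with $\fl\, U \perp U$,
and put $U_0 := \{ x \in U \mid \fl\, x = 0 \}$. Then for each non-zero
$v \in \fl$ we have
\[
2 \dim (U/U_0) \le \dim (vV).
\]
If equality holds, then the kernel of $v$ generates the $\fl$-module~$V$.
\end{lemma}

\begin{proof}
Complexify all spaces, extend the scalar product bilinearly, and write
$\|x\|^2 := \langle x,\bar x \rangle$. Let
$e \in \fl_\C \cong \mathfrak{sl}(2,\C)$ be a root vector for the Cartan
subalgebra~$\C v$. Then $\bar e$ is a root vector for the opposite root, so $e$
and $\bar e$ generate~$\fl_\C$. If $x \in U_\C$, then also $\bar x \in U_\C$,
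and therefore
\begin{equation}\label{EqNorms}
\|ex\|^2 - \|\bar e x\|^2 = \langle [e,\bar e]\,x, \bar x \rangle = 0.
\end{equation}
Thus a vector of $U_\C$ which is annihilated by $e$ is annihilated by all
of~$\fl_\C$. It follows that $\dim_\C (eU_\C) = \dim (U/U_0)$.

Since $e$ is skew-symmetric, the formula
$\omega(ex,ey) := \langle ex,y \rangle$ defines a non-degenerate skew form
on~$eV_\C$. By hypothesis $\omega$ vanishes on the subspace $eU_\C$. Hence
\[
2 \dim (U/U_0) = 2 \dim_\C (eU_\C) \le \dim_\C (eV_\C).
\]

Now decompose $V_\C$ into irreducible $\fl_\C$-modules. On each summand, the
kernel of $e$ is the highest weight space, which has dimension one, and the
kernel of $v$ is the zero weight space, which has dimension at most one.
Consequently $\dim_\C (eV_\C) \le \dim (vV)$, and the inequality is proved. In
the case of equality, each summand contains a non-zero vector annihilated
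by~$v$, and this vector generates the summand.
\end{proof}

\begin{remark}
The comparison of the two kernels is the one commonly used to characterize even
nilpotent elements, see~\cite{cm}. Subspaces with $\fl\, U \perp U$ in
irreducible representations occur in a different context in~\cite{hitchin}.
\end{remark}


\section{Two-spheres in a section}
\label{SecSpheres}


We return to the notation of Section~\ref{SecCriterion} and show that a polar
action always realizes the case of equality in Lemma~\ref{LmBound}. The
subalgebras $\fl$ below correspond to totally geodesic surfaces of positive
curvature in~$\Sigma$.

\begin{proposition}\label{PropKey}
Let $u,v \in \nu$ be such that $u$, $v$, $[u,v]$ span a subalgebra
$\fl \cong \su(2)$.
\begin{enumerate}
\item[(i)] If $x \in \tau$ and $[v,x] = 0$, then $[\fl,x] = 0$.
\item[(ii)] If $z \in \fp$ satisfies $[z,\fl] = 0$ and
$[z,\fm] \subseteq \fm$, then $[\fl,[z,\fm]] = 0$.
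\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fl$ act on $V := \fm$ by the adjoint representation and put $U := \fh$.
By Lemma~\ref{LmCriterion} and the definition of~$\tau$,
\begin{equation}\label{EqU}
U \subseteq \fm, \qquad [\fl,U] \perp U, \qquad \pi(U) = \tau.
\end{equation}
Let $\tau_0 \subseteq \tau_v$ be the centralizers of $\fl$ and of $v$
in~$\tau$. If an element of $\fg$ commutes with $u,v \in \fp$, then so do its
components in $\fk$ and~$\fp$. Hence $\pi(U_0) \subseteq \tau_0$, and $\pi$
induces a surjection $U/U_0 \to \tau/\tau_0$. The skew-symmetric map $\ad v$
sends each of the two summands of $\fm$ in~\eqref{EqM} into the other, so its
rank on $\fm$ is twice its rank on~$\tau$. Using Lemma~\ref{LmBound} in the
last step, we obtain
\begin{align*}
\dim [v,\fm] = 2\dim(\tau/\tau_v) &\le 2\dim(\tau/\tau_0) \\
&\le 2\dim(U/U_0) \le \dim [v,\fm].
\end{align*}
Thus equality holds throughout. In particular $\tau_v = \tau_0$, which is~(i).
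Moreover, by Lemma~\ref{LmBound}, the $\fl$-module $\fm$ is generated by
\[
\ker(\ad v|_\fm) = \{ x \in \fm \cap \fk \mid [v,x] = 0 \} \oplus \tau_0.
\]

Let $z$ be as in~(ii). Since $\ad z$ commutes with the action of~$\fl$, the
space $N := \{ x \in \fm \mid [\fl,[z,x]] = 0 \}$ is an $\fl$-submodule
containing~$\tau_0$. If $x \in \fm \cap \fk$ commutes with~$v$, then $[z,x]$
lies in $\fm \cap \fp = \tau$ and commutes with~$v$, so $x \in N$ by~(i).
Hence $N$ contains $\ker(\ad v|_\fm)$, and therefore $N = \fm$.
\end{proof}

\begin{remark}\label{RemWiesendorf}
For two-dimensional spherical sections, part~(i) is due to Wiesendorf
\cite[Proposition~4.1]{wiesendorf}. He derives it from the Ricci equation and
from a consequence of the periodicity of horizontal geodesics observed by Liu
and Radeschi \cite[Lemma~4.2]{lr}. The dimension count needs no assumption on
the section, and it also yields part~(ii), which allows us to finish the proof
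at the point~$o$.
\end{remark}


\section{Roots of the section and roots of the orbit}
\label{SecProof}


Choose a maximal abelian subspace $\fb$ of $\nu$ and a maximal abelian subspace
$\fa$ of $\fp$ containing~$\fb$. Let $R_\nu \subset \fb$ and $R \subset \fa$ be
the sets of roots of $\nu$ and of~$\fp$, and put
\[
R_\tau := \{ \beta \in R \mid \fp_\beta \cap \tau \neq 0 \},
\qquad \fc := \fa \cap \tau.
\]

\begin{lemma}\label{LmSplit}
We have $[\fa,\fm] \subseteq \fm$ and $\nu_\alpha \subseteq \fp_\alpha$ for all
$\alpha \in R_\nu$. Furthermore, $R = R_\nu \cup R_\tau$, and $\tau$ is the sum
of $\fc$ and the spaces $\fp_\beta \cap \tau$, $\beta \in R_\tau$.
\end{lemma}

\begin{proof}
Since $\ad\fb$ preserves $\fs$ and~$\fm$, the $\nu$-component of an element of
$\fa$ commutes with~$\fb$ and hence lies in~$\fb$. Thus
$\fa = \fb \oplus \fc$. Let $\alpha \in R_\nu$ and $0 \neq u \in \nu_\alpha$.
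By Lemma~\ref{LmRoot}, we may apply Proposition~\ref{PropKey}\,(i) with
$v = \alpha$, and we get $[\fc,u] = 0$. As $\fc \perp \alpha$, this shows that
$u \in \fp_\alpha$. It also shows that $\fc$ commutes with all of~$\nu$, and
hence with~$\fs$. So $\ad\fa$ preserves $\fs$ and its orthogonal
complement~$\fm$.

The operators $\ad a \circ \ad a'$ with $a,a' \in \fa$ therefore preserve $\nu$
and~$\tau$. Their joint eigenspaces in $\fp$ are $\fa$ and the~$\fp_\beta$, so
each of these is the sum of its intersections with $\nu$ and with~$\tau$. The
remaining assertions follow.
\end{proof}

\begin{lemma}\label{LmAngles}
Any two roots $\alpha \in R_\nu$ and $\beta \in R_\tau$ are proportional or
orthogonal.
\end{lemma}

\begin{proof}
Choose non-zero vectors $u \in \nu_\alpha \subseteq \fp_\alpha$ and
$x \in \fp_\beta \cap \tau$, and let $z \in \fa$ be the component of $\beta$
orthogonal to~$\alpha$. Then $z$ commutes with~$\alpha$, and it commutes with
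$u$ by Lemma~\ref{LmRoot}, applied to~$\fp$. By Lemma~\ref{LmSplit} we have
$[z,\fm] \subseteq \fm$. Now Proposition~\ref{PropKey}\,(ii), with
$v = \alpha$, and the definition of $\fp_\beta$ give
\[
0 = [\alpha,[z,x]] = -\langle\beta,\alpha\rangle \langle\beta,z\rangle\, x
= -\langle\beta,\alpha\rangle\, |z|^2 x.
\]
Hence $\beta \perp \alpha$ or $z = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Principal orbits have maximal dimension, so $\tau \neq 0$. This implies
$R_\tau \neq \emptyset$. Indeed, otherwise Lemma~\ref{LmSplit} would show that
$\tau = \fc$ is orthogonal to $R = R_\nu$, whereas $R$ spans~$\fa$.

Suppose that $\Sigma$ is not flat. Then $\nu \neq \fb$, so $R_\nu$ is non-empty
as well. Since $R = R_\nu \cup R_\tau$ is irreducible, there are
$\alpha \in R_\nu$ and $\beta \in R_\tau$ which are not orthogonal. By
Lemma~\ref{LmAngles} they span the same line~$\ell$. Apply the lemma again,
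comparing each element of $R_\tau$ with $\alpha$ and each element of $R_\nu$
with~$\beta$. We find that every root lies in $\ell$ or in~$\ell^\perp$.
Irreducibility now gives $R \subset \ell$. Hence $\fa = \ell$ and $M$ has rank
one, contrary to our assumption.
\end{proof}


\section{Concluding remarks}
\label{SecConclusion}


Compactness was used in~\eqref{EqNorms}, where the scalar product has to be
definite. On irreducible spaces of non-compact type and higher rank there do
exist polar actions with non-flat sections and orbits of positive dimension
\cite[Proposition~4.2]{bdrt}. However, by \cite[Theorems~4.1 and~5.1]{dual},
the action of a connected reductive algebraic group of isometries on a space of
non-compact type has a dual action on a compact dual space. The dual action has
the same cohomogeneity, and it is polar, respectively hyperpolar, exactly when
the given action is. As observed in \cite[Theorem~1.2]{kl},
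Theorem~\ref{ThMain} thus carries over to such actions.

Finally, the group $H$ entered Sections~\ref{SecSpheres} and~\ref{SecProof}
only by providing a subspace $U$ with the properties~\eqref{EqU}. Such a
subspace can be found without a group, which leads to the following local
statement.

\begin{theorem}\label{ThLocal}
Let $M$ be as in Theorem~\ref{ThMain}. Let $f$ be a Riemannian submersion,
defined on an open subset of~$M$, with fibres of positive dimension and
integrable horizontal distribution. Then the integral manifolds of the
horizontal distribution are flat.
\end{theorem}

\begin{proof}
The integral manifolds are totally geodesic. Let $\Sigma$ be a small piece of
one of them, let $o \in \Sigma$ and $\nu := T_o\Sigma$, let $\tau$ be the
vertical space at~$o$, and define $\fs$ and $\fm$ as before. Given $u$, $v$,
$\fl$ as in Proposition~\ref{PropKey}, we have to find $U$
satisfying~\eqref{EqU}. Let $S \subseteq \Sigma$ be a small totally geodesic
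disc through $o$ tangent to $u$ and~$v$. Along~$\Sigma$, the Killing fields in
$\fs$ are horizontal and those in $\fm$ are vertical, because
$\Ad(\exp\nu)$ preserves $\fs$ and~$\fm$. Writing $A$ for the shape operators
of the fibres, put
\[
U := \{ X \in \fm \mid \nabla_w X = -A_w X \ \text{ for all } w \in TS \}.
\]

Let $X,Y \in U$. For $q \in S$ and $w \in T_qS$, let $W \in \fl$ be the
infinitesimal transvection at $q$ with $W(q) = w$. Splitting $X$ and $Y$
according to the Cartan decomposition at~$q$, we get
\[
\langle [W,X],Y \rangle =
\pm \bigl( \langle \nabla_w X, Y(q) \rangle
- \langle X(q), \nabla_w Y \rangle \bigr) = 0,
\]
since $A_w$ is symmetric. The elements $W$ include $v$ and
$\Ad(\exp tv)\,u$ for small~$t$, so they span~$\fl$. Hence $[\fl,U] \perp U$.

Now let $x \in \tau$ and choose a curve $c(s)$ in the fibre with $c(0) = o$ and
$c'(0) = x$. Let $\varphi_s \colon \Sigma \to M$ be the horizontal lift of
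$f|_\Sigma$ with $\varphi_s(o) = c(s)$. These maps are totally geodesic
isometric embeddings. Their variation field $J$ at $s=0$ is vertical and
satisfies $J(o) = x$ and $\nabla_w J = -A_w J$. Choose a smooth curve of
isometries $g_s$ with $g_0 = {\rm id}$ and $g_s \cdot o = c(s)$. The
differential of $g_s^{-1} \circ \varphi_s$ at $o$ preserves curvature tensors,
that is, triple brackets. So its restriction to $T_oS$ extends to a
homomorphism $\rho_s \colon \fl \to \fg$, and
\[
\varphi_s(\exp_o w) = g_s \cdot \exp_o(\rho_s w)
\quad \text{for small } w \in T_oS.
\]
The derivative $\dot\rho_0$ is a cocycle of the semisimple Lie algebra~$\fl$
with values in~$\fg$. By Whitehead's lemma it equals $\ad Z|_\fl$ for some
$Z \in \fg$. As it maps $u$ and $v$ into~$\fp$, we may replace $Z$ by its
$\fk$-component. Differentiating the last display shows that $J$ agrees on $S$
with the Killing field $\dot g_0 + Z$. Being vertical, $J$ also agrees on $S$
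with the $\fm$-component $X$ of this field. Thus $X \in U$ and $\pi(X) = x$.
This proves~\eqref{EqU}, and the arguments of Sections~\ref{SecSpheres}
and~\ref{SecProof} show that $\nu$ is abelian.
\end{proof}

Near a regular point, a polar foliation with leaves of positive dimension is
given by a submersion of this kind. Theorem~\ref{ThLocal} therefore contains
both the hyperpolarity assertion of \cite[Theorem~1.1]{lytchak} and
\cite[Theorem~A]{wiesendorf}.


\end{document}
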